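\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\def\oG{{\bar{G}}}
\def\Br{\mathop{\rm Br}\nolimits}
\def\Jac{\mathop{\rm Jac}\nolimits}
\def\Fix{\mathop{\rm Fix}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Lie{\mathop{\rm Lie}\nolimits}
\def\ord{\mathop{\rm ord}\nolimits}
\def\GL{\mathop{\rm GL}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\PGL{\mathop{\rm PGL}\nolimits}
\def\Sym{\mathop{\rm Sym}\nolimits}
\let\le\leqslant
\let\ge\geqslant
\let\setminus\smallsetminus
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

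\begin{document}

\title{Hyperelliptic Curves with Many Automorphisms\\ and Their Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of machine computation, of the theorem of M\"uller and Pink that lists the hyperelliptic curves with many automorphisms and says which of them have a jacobian with complex multiplication.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{MSC classification: 14H45 (14H37, 14K22, 11G20)}}

\section{Introduction}
\label{Intro}

A smooth connected projective complex curve $X$ of genus $g\ge2$ has \emph{many automorphisms} if all other curves in some neighborhood of its moduli point have fewer automorphisms. An abelian variety $A$ has \emph{complex multiplication}, or CM, if its geometric endomorphism algebra has a commutative semisimple subalgebra of dimension $2\dim A$ over~$\BQ$. This property passes to isogeny factors. Oort asked whether many automorphisms force $\Jac(X)$ to have CM. Wolfart \cite{Wolfart2000} showed that they do not, and M\"uller and Pink \cite{MP} settled the hyperelliptic case completely. To state their result, put $G:=\Aut(X)$ and $\oG:=G/\langle\sigma\rangle$, where $\sigma$ is the hyperelliptic involution.

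\begin{Thm}[M\"uller--Pink]\label{Main}
Table~\ref{Curves} lists the hyperelliptic curves with many automorphisms, each isomorphism class exactly once. Their jacobians have or lack complex multiplication as indicated there.
\end{Thm}

The group $G$ is written down explicitly in Section~\ref{Inv}. As in \cite{MP}, its name in the table is quoted from Shaska \cite[Table~1]{Shaska}; we make no use of these names.

\begin{table}[ht]
\[\begin{array}{|c||c|c|l|c|c|}
\hline
X & \oG & g & \text{Equation} & G & \text{CM}\\
\hline\hline
X_1 & C_{2g+1} & \ge2 & y^2=x^{2g+1}-1 & C_{4g+2} & \text{yes}\\
X_2 & D_{2g+2} & \ge2 & y^2=x^{2g+2}-1 & V_{2g+2} & \text{yes}\\
X_3 & D_{2g} & \ge3 & y^2=x^{2g+1}-x & U_{2g} & \text{yes}\\ \hline
X_4 & A_4 & 4 & y^2=t_4p_4 & \SL_2(3) & \text{yes}\\ \hline
X_5 & S_4 & 2 & y^2=t_4 & \GL_2(3) & \text{yes}\\
X_6 & S_4 & 3 & y^2=s_4 & C_2\times S_4 & \text{no}\\
X_7 & S_4 & 5 & y^2=r_4 & W_2 & \text{yes}\\
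X_8 & S_4 & 6 & y^2=s_4t_4 & \GL_2(3) & \text{no}\\
X_9 & S_4 & 8 & y^2=r_4t_4 & W_3 & \text{yes}\\
X_{10} & S_4 & 9 & y^2=r_4s_4 & W_2 & \text{no}\\
X_{11} & S_4 & 12 & y^2=r_4s_4t_4 & W_3 & \text{no}\\ \hline
X_{12} & A_5 & 5 & y^2=s_5 & C_2\times A_5 & \text{no}\\
X_{13} & A_5 & 9 & y^2=r_5 & C_2\times A_5 & \text{no}\\
X_{14} & A_5 & 14 & y^2=t_5 & \SL_2(5) & \text{yes}\\
X_{15} & A_5 & 15 & y^2=r_5s_5 & C_2\times A_5 & \text{no}\\
X_{16} & A_5 & 20 & y^2=s_5t_5 & \SL_2(5) & \text{no}\\
X_{17} & A_5 & 24 & y^2=r_5t_5 & \SL_2(5) & \text{no}\\
X_{18} & A_5 & 30 & y^2=r_5s_5t_5 & \SL_2(5) & \text{no}\\ \hline
\end{array}\]
\[\begin{array}{ll}
t_4=x(x^4-1), & s_5=x(x^{10}+11x^5-1),\\[2pt]
p_4,q_4=x^4\pm2i\sqrt3\,x^2+1, & r_5=x^{20}-228x^{15}+494x^{10}+228x^5+1,\\[2pt]
s_4=p_4q_4=x^8+14x^4+1, & t_5=x^{30}+522x^{25}-10005x^{20}\\[2pt]
r_4=x^{12}-33x^8-33x^4+1,\quad & \qquad\qquad{}-10005x^{10}-522x^5+1.
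\end{array}\]
\caption{The curves and the polynomials, in the notation of \cite{MP}}
\label{Curves}
\end{table}

\medskip
The list itself goes back to work of Brandt and Stichtenoth \cite{BS}, Wolfart \cite{Wolfart2000} and Shaska \cite{Shaska}, and our derivation in Section~\ref{Branch} only condenses that of \cite{MP}. The difficulty lies in the last column, for which \cite{MP} relies on computer algebra in three ways. A criterion of Streit \cite{Streit} is checked for 5 curves by character sums. For 5 others an elliptic quotient and its $j$-invariant are computed. The last 5 curves require eleven Frobenius polynomials, in genus up to $6$ and characteristic up to $211$, and tests on the number fields that they define. Obus and Shaska \cite{OS} have extended the theorem to superelliptic curves, also by computer, building on the hyperelliptic case.

\medskip
We obtain all the positive answers, the three infinite families included, from one congruence for the vanishing orders of binary forms (Section~\ref{Inv}).

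\medskip
For $X_6$, $X_8$, $X_{12}$, $X_{13}$, $X_{15}$ the negative answer can be read off from a double root modulo $3$ or~$5$ (Section~\ref{Sing}). This obstruction is well known. It is used in \cite{OS}, and \cite{MP} reports trying it without success on the last 5 curves.

\medskip
Our main observation concerns these last curves. For each of them $2g+1$ is a power of a prime~$\ell$, and modulo $\ell$ the equation collapses to $y^2=x^{2g+1}-x$ or $y^2=x^{2g+2}+1$. So the reduction at $\ell$ is supersingular. On the other hand, in the presence of CM an ordinary elliptic factor of any reduction comes from characteristic~$0$, and then $\ell$ cannot split in its endomorphism field. For example, $X_{18}$ becomes $y^2=x^{61}-x$ modulo~$61$, and becomes birational to $y^2=x^3+x$ modulo~$5$. As $61$ splits in $\BQ(i)$, there is no CM. The curve $X_{16}$ is just as easy. For $X_{10}$, $X_{11}$, $X_{17}$ we count the points on one quotient each, over $\BF_7$ or $\BF_{11}$. We supplement this by a $2\times2$ Cartier--Manin matrix for the first curve and by a ramification argument for the other two.

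\medskip
The criterion behind this is proved in Section~\ref{Crit} and applied in Section~\ref{Appl}. Like that of \cite{MP}, it starts from the fact that a power of Frobenius lies in the CM algebra, and the quotient curves that we need also occur in \cite{MP}. Its other ingredients are classical: the Shimura--Taniyama formula, which for elliptic curves is due to Deuring, and the fact that endomorphisms are unramified at good primes (compare Ribet \cite{Ribet}).

\section{Branch loci}
\label{Branch}

By Wolfart \cite[Thm.~6 and Lemma~8]{Wolfart1997}, a curve $X$ has many automorphisms if and only if $G\backslash X$ has genus $0$ and $X\to G\backslash X$ has at most three branch points; and it suffices that this holds with a subgroup in place of~$G$. (The underlying fact is that a Galois cover of a curve of genus $g_0$ with $b$ branch points has $3g_0-3+b$ moduli.)

Now let $X$ be hyperelliptic. Its isomorphism class corresponds to its branch locus $\Br\subset\BP^1(\BC)$, a set of $2g+2\ge6$ points taken up to $\PGL_2(\BC)$, and $\oG$ is the stabilizer of this set. Write $\Fix(\oG)$ for the set of points with non-trivial stabilizer in~$\oG$. Wolfart's condition becomes:
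\begin{equation}\label{Three}
\Br\cup\Fix(\oG)\ \text{ consists of at most three $\oG$-orbits.}
\end{equation}
By Klein \cite{Klein} the non-trivial finite subgroups of $\PGL_2(\BC)$ are, up to conjugacy, the following, where $n\ge2$ and $V(f)$ denotes the zero set of~$f$:
\[\begin{array}{|c||c|c|c|}
\hline
\text{Group} & \text{Non-free orbits} & \text{Sizes} & \text{Stabilizer orders}\\
\hline\hline
C_n & \{0\},\ \{\infty\} & 1,1 & n,n\\
D_n & \{0,\infty\},\ V(x^n-1),\ V(x^n+1) & 2,n,n & n,2,2\\
A_4 & V(t_4)\cup\{\infty\},\ V(p_4),\ V(q_4) & 6,4,4 & 2,3,3\\
S_4 & V(t_4)\cup\{\infty\},\ V(s_4),\ V(r_4) & 6,8,12 & 4,3,2\\
A_5 & V(s_5)\cup\{\infty\},\ V(r_5),\ V(t_5) & 12,20,30 & 5,3,2\\
\hline
\end{array}\]

\begin{Prop}\label{List}
The hyperelliptic curves with many automorphisms are those of Table~\ref{Curves}. They have the stated groups $\oG$ and are pairwise non-isomorphic.
\end{Prop}

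\begin{Proof}
Assume (\ref{Three}). Then $\oG\ne1$. If $\oG$ is cyclic or dihedral, a scaling turns $\Br\setminus\{0,\infty\}$ into $V(x^m-1)$ for some~$m$. According as $\Br$ contains one, none or both of $0$ and~$\infty$, we get the equation of $X_1$, $X_2$ or~$X_3$, possibly after replacing $x$ by $1/x$. For $g=2$ the last of these is the equation of~$X_5$. For the other groups (\ref{Three}) says that $\Br\subset\Fix(\oG)$. This leaves seven choices each for $S_4$ and~$A_5$. If $\oG=A_4$, then $\Br$ is not $S_4$-invariant, so it contains just one of $V(p_4)$ and $V(q_4)$. Since $S_4$ swaps these sets and $|\Br|\ge6$, we get~$X_4$.

Conversely, in each row of Table~\ref{Curves} the stated group preserves $\Br$ and satisfies (\ref{Three}), so the curve has many automorphisms. We check that $\oG$ is no larger. The groups $S_4$ and $A_5$ are maximal finite subgroups. Neither has an invariant set of $10$ points, which settles~$X_4$. For $X_1$, $X_2$, $X_3$ the group $\oG$ contains a rotation of order $m\ge5$, and $|\Br|=6$ if $m=5$. Hence $\oG$ is cyclic or dihedral and preserves $\{0,\infty\}$. It thus consists of maps $x\mapsto cx^{\pm1}$ with $c^m=1$, where the exponent $-1$ is impossible for~$X_1$. Finally, the curves are distinguished by the pair $(\oG,g)$.
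\end{Proof}

\section{Invariant theoretic condition for complex multiplication}
\label{Inv}

Write $X$ as $y^2=F(x_0,x_1)$, where $F$ is a binary form of degree $2g+2$ and $y$ has weight $g+1$. Let $\tilde G$ be the preimage of $\oG$ in $\SL_2(\BC)$. Then $F\circ\gamma=\chi(\gamma)F$ for a character $\chi$ of~$\tilde G$, and $G$ consists of the maps
\[(x_0,x_1,y)\mapsto(\gamma(x_0,x_1),cy)\qquad\text{with $\gamma\in\tilde G$ and $c^2=\chi(\gamma)$.}\]

\begin{Prop}\label{Forms}
If $\Jac(X)$ does not have CM, then for some $k\ge1$ there is a non-zero binary form $F_1$ of degree $2g+2-4k$ with $F_1\circ\gamma=\chi(\gamma)F_1$ for all $\gamma\in\tilde G$.
\end{Prop}

\begin{Proof}
Streit's criterion \cite[Prop.~5]{Streit} states that $\Jac(X)$ has CM if $\Sym^2H^0(X,\Omega_X)$ has no non-zero $G$-invariants. We recall the reason. Let $Z$ be the connected centralizer of $G$ in the symplectic group of $H^1(X,\BQ)$. The hypothesis says that $\Lie Z\cong(\Sym^2H^1)^G$ is purely of Hodge type $(1,1)$. So the circle defining the Hodge structure lies in the center of~$Z$. The Hodge group is then commutative, which is equivalent to CM by \cite[\S2]{Mumford}.

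Let $R_n$ be the space of binary forms of degree~$n$. The holomorphic differentials on $X$ are the $f\cdot(x_1dx_0-x_0dx_1)/y$ with $f\in R_{g-1}$. Hence the Clebsch--Gordan formula gives
\[\Sym^2H^0(X,\Omega_X)\ \cong\ \Sym^2R_{g-1}\otimes\chi^{-1}\ \cong\ \bigoplus_{k\ge1}R_{2g+2-4k}\otimes\chi^{-1},\]
and a non-zero invariant in one of the summands is a form $F_1$ as desired.
\end{Proof}

\begin{Cor}\label{Yes}
The jacobians of $X_1,\ldots,X_5$, $X_7$, $X_9$ and $X_{14}$ have CM.
\end{Cor}

\begin{Proof}
Suppose that $F_1$ exists. Let $\xi\in\BP^1(\BC)$ have a stabilizer of order $e$ in~$\oG$. In suitable coordinates $\xi$ is the point $x_0=0$, and $\tilde G$ contains ${\rm diag}(\zeta,\zeta^{-1})$ with $\zeta$ of order~$2e$. This matrix multiplies $x_0^ax_1^{n-a}$ by $\zeta^{2a-n}$. As it multiplies $F$ and $F_1$ by the same scalar, we find that
\[\ord_\xi F_1\ \equiv\ \ord_\xi F-2k\pmod e.\]
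In particular $F_1$ vanishes at every branch point with $e$ even. For $X_2$, $X_3$, $X_5$, $X_7$, $X_9$, $X_{14}$ these are all $2g+2$ branch points. For $X_4$ we have $k\le2$, so $F_1$ vanishes on $V(q_4)$ as well as on $V(t_4)\cup\{\infty\}$, again at $2g+2$ points. For $X_1$ the congruence at $\xi=0$ gives $\ord_0F_1\ge2g+1-2k$. In each case $F_1$ has more zeros than its degree allows.
\end{Proof}

\section{Singular reductions}
\label{Sing}

An abelian variety $A$ over $\bar\BQ$ with CM has good reduction at every finite place $v$ of $\bar\BQ$, by Serre and Tate \cite[Thm.~6]{SerreTate}. We denote this reduction by~$A_v$.

\begin{Prop}\label{Degen}
Let $C$ be the curve $y^2=f(x)$ for a monic separable $f\in\BZ[x]$ of degree $\ge3$, and assume that $\Jac(C)$ has CM. Let $v$ lie above an odd prime~$p$, and put $\bar f:=f\bmod p$.
\begin{enumerate}
\item[(a)] If $\bar f$ has no root of multiplicity $>2$, then $\bar f$ is separable.
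\item[(b)] If $\bar f=f_1^2f_2$ with $f_2$ separable of degree $\ge3$, the jacobian of $y^2=f_2(x)$ is a factor of $\Jac(C)_v$.
\end{enumerate}
\end{Prop}

\begin{Proof}
Work over the integers of a sufficiently large finite extension of~$\BQ_p$. For any semistable model of~$C$, the identity component of the reduction of $\Jac(C)$ is an extension of the product of the jacobians of the normalized components by a torus, whose rank is the first Betti number of the dual graph \cite[9.2/8 and 9.7/2]{BLR}. Here the torus must be trivial.

Consider the double cover of $\BP^1$ given by $y^2=f(x)$. Its closed fiber is reduced, so this model is normal. In case (a) it is semistable, with one node for each double root of~$\bar f$. If a double root exists, then either the closed fiber is irreducible with a node, or $\bar f$ is a square and two components meet in $\frac12\deg f\ge2$ points. Both produce a cycle in the dual graph, which is impossible.

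In case (b) the closed fiber is birational to $y^2=f_2(x)$. Having positive genus, it survives as a component when we resolve the singularities of the model and contract exceptional curves. It therefore occurs in the minimal regular model, which is semistable.
\end{Proof}

\begin{Cor}\label{Toric}
The jacobians of $X_6$, $X_8$, $X_{12}$, $X_{13}$ and $X_{15}$ do not have CM.
\end{Cor}

\begin{Proof}
Modulo $3$ we have $s_4\equiv(x^4+1)^2$ and $r_5\equiv(x^{10}+1)^2$, while $(x^4+1)t_4$ and $(x^{10}+1)s_5$ are separable. So Proposition~\ref{Degen}~(a) rules out $X_6$, $X_8$, $X_{13}$, $X_{15}$. Setting $u=x^5$ and $z=x^2y$ maps $X_{12}$ onto the curve $z^2=u(u^2+11u-1)$. The right hand side is $u(u-2)^2$ modulo~$5$, so (a) applies again.
\end{Proof}

\section{Arithmetic criterion for complex multiplication}
\label{Crit}

We need three classical facts. Let $S$ be a geometrically simple abelian variety with CM over a number field $K\subset\bar\BQ$, with all its endomorphisms defined over~$K$. Then $E:=\End(S)\otimes\BQ$ is a field of degree $2\dim S$. Let $\Phi$ be the set of embeddings $E\to\bar\BQ$ occurring in $\Lie S$.
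\begin{enumerate}
\item[(i)] The type $\Phi$ is primitive: membership in $\Phi$ is not determined by the restriction to a proper subfield of~$E$ \cite[\S8.2]{ST}.
\item[(ii)] The field $E$ embeds into the Galois closure of $K$ over~$\BQ$. Indeed, $K$ contains the reflex field, which is generated by the traces of $E$ on $\Lie S$, and a primitive type is the reflex of its reflex \cite[\S8.3]{ST}.
\item[(iii)] Suppose that $S$ has good reduction at a place $v|p$ of~$\bar\BQ$ where $K$ has residue field~$\BF_q$. Then the Frobenius endomorphism is an element $\pi\in E$. For any place $w|p$ of~$E$, let $H_w$ be the set of embeddings $E\to\bar\BQ$ through which $v$ induces~$w$. Then $w(\pi)/w(q)=|\Phi\cap H_w|/|H_w|$. This is the Shimura--Taniyama formula \cite[2.1.4.1]{CCO}.
\end{enumerate}

Now let $A$ be an abelian variety over $\BQ$ with CM. Let $B$ be an abelian variety over $\BF_p$ which over $\bar\BF_p$ is an isogeny factor of $A_v$ for some $v|p$. We call a Frobenius eigenvalue $\alpha$ of such a $B$ an \emph{ordinary eigenvalue of $A$ at~$p$} if the algebraic integer $\alpha+p/\alpha$ is prime to~$p$. The model of $A$ over $\BQ$ may have bad reduction at~$p$.

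\begin{Thm}\label{CritThm}
Let $\alpha$ be an ordinary eigenvalue of $A$ at~$p$, and let $\ell$ be a prime at which $A$ has good reduction over~$\BQ$.
\begin{enumerate}
\item[(a)] If $[\BQ(\alpha):\BQ]=2$ and the reduction of $A$ at $\ell$ is supersingular, then $\ell$ does not split in $\BQ(\alpha)$.
\item[(b)] If $[\BQ(\alpha):\BQ]\le4$ and $\ell\nmid30p$, then $\ell$ is unramified in $\BQ(\alpha)$.
\end{enumerate}
\end{Thm}

\begin{Proof}
Over a large number field, with residue field $\BF_{p^n}$ at~$v$, the number $\alpha^n$ is conjugate to the Frobenius $\pi\in E$ of some simple abelian subvariety $S\subset A$ as above. At every place above $p$ one of $\alpha$ and $p/\alpha$ is a unit, so all the ratios in (iii) are $0$ or~$1$. Therefore $\Phi=\{\tau\mid v(\tau\pi)>0\}$, and (i) shows that $E=\BQ(\pi)$. We may thus identify $E$ with the subfield $\BQ(\alpha^n)$ of $\BQ(\alpha)$.

In case (a) it follows that $E=\BQ(\alpha)$ and that $S$ is an elliptic curve. If $\ell$ were split in~$E$, then by (iii) the reduction of $S$ above $\ell$ would be ordinary, contrary to the assumption.

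For (b) let $K$ be the field of definition of all endomorphisms of~$A$. It is Galois over~$\BQ$. It is unramified at~$\ell$, because the endomorphisms act faithfully on the $2$-adic Tate module, where inertia at $\ell$ acts trivially. As $S$ and its endomorphisms are defined over~$K$, fact (ii) shows that $E$ is unramified at~$\ell$. If $\BQ(\alpha)\ne E$, this extension is quadratic. Since $\alpha^n\in E$, the conjugate of $\alpha$ over $E$ is then $\zeta\alpha$ for a root of unity $\zeta\in\BQ(\alpha)$. As $\zeta$ has degree $\le4$, its order $m$ has no prime factor $>5$. So $\BQ(\alpha)$ arises by adjoining an $m$-th root of $\alpha^m\in E$, where both $m$ and $\alpha^m$ are prime to~$\ell$. Hence it too is unramified at~$\ell$.
\end{Proof}

\section{Application to the last five curves}
\label{Appl}

We view the remaining curves over $\BQ$ by means of the equations in Table~\ref{Curves}.

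\begin{Prop}\label{Good}
The curves $X_{10}$, $X_{11}$, $X_{16}$, $X_{17}$, $X_{18}$ have good reduction at all primes $\ell>5$. They have good supersingular reduction at $\ell=19$, $5$, $41$, $7$, $61$, respectively.
\end{Prop}

\begin{Proof}
Let ${\cal O}\subset\bar\BQ$ be the valuation ring of a place above $\ell>5$. The polynomials $t_4$ and $s_5$ stay separable modulo~$\ell$. So $\oG$ permutes at least three points with distinct reductions and hence lies in $\PGL_2({\cal O})$. Every non-trivial element has order prime to~$\ell$ and is thus conjugate over ${\cal O}$ to $x\mapsto\zeta x$ with $\zeta\not\equiv1$. Its two fixed points therefore have distinct reductions, and it acts non-trivially on the tangent lines there. It follows that the stabilizer in $\oG$ of any point of the closed fiber is cyclic, and that at most one point of $\Fix(\oG)$ reduces to that point. As $\Br\subset\Fix(\oG)$, this proves the first claim.

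For the second, multiplying out the equations modulo $\ell$ gives:
\[\begin{array}{|c||c|c|c|c|c|}
\hline
X & X_{10} & X_{11} & X_{16} & X_{17} & X_{18}\\
\hline\hline
\ell & 19 & 5 & 41 & 7 & 61\\ \hline
{\large\strut} y^2\equiv & x^{20}+1 & x^{25}-x & x^{41}-x & x^{50}+1 & x^{61}-x\\
\hline
\end{array}\]
In each case $q:=2g+1$ is a power of~$\ell$. Via $y=z^{(q+1)/2}$ the reduction is covered by $z^{q+1}=x^{q+1}+1$ or by $z^{q+1}=x^q-x$. Over $\bar\BF_\ell$ both equations define the Hermitian curve, that is, the Fermat curve of degree $q+1$, which is supersingular \cite{SK}.
\end{Proof}

In each of the next three proofs we suppose that $A=\Jac(X)$ has CM and contradict Theorem~\ref{CritThm}.

\begin{Prop}\label{Ico}
The jacobians of $X_{16}$ and $X_{18}$ do not have CM.
\end{Prop}

\begin{Proof}
Modulo $5$ we have
\[s_5\equiv x(x-2)^{10},\qquad r_5\equiv(x-2)^{20},\qquad t_5\equiv(x+2)^5(x-2)^{25}.\]
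So $s_5t_5$ and $r_5s_5t_5$ both reduce to a square times $x(x+2)(x-2)=x^3+x$. The elliptic curve $y^2=x^3+x$ has $4$ points over~$\BF_5$. By Proposition~\ref{Degen}~(b) the number $1+2i$ is thus an ordinary eigenvalue of $A$ at~$5$. But $41$ and $61$ split in~$\BQ(i)$.
\end{Proof}

\begin{Prop}\label{Ten}
The jacobian of $X_{10}$ does not have CM.
\end{Prop}

\begin{Proof}
Setting $u=x^4$ maps the reduction of $X_{10}$ modulo $7$ onto the genus $2$ curve
\[y^2\ =\ h(u)\ :=\ (u+1)(u^2+1)(u^2+u+1)\ =\ (1-u^3)(1-u^4)/(1-u)^2.\]
The values of $h$ at $0,\ldots,6$ are $1,5,0,2,0,6,0$. So this curve has $8$ rational points, and its Frobenius polynomial is $P=T^4+cT^2+49$ with $|c|\le14$. Write $h^3=\sum c_nu^n$ in $\BF_7[u]$. Manin's congruence \cite{Manin} states that $P\equiv T^2\det(T-M)$ modulo~$7$, where $M=(c_{7i-j})_{i,j=1,2}$. Here $c_{15-n}=c_n$ and
\[h^3=\frac{(1-u^3)^3(1-u^4)^3(1-u)}{1-u^7}=1-u-3u^3+3u^5+3u^6+\cdots,\]
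so that $M=\bigl(\begin{smallmatrix}3&3\\0&-3\end{smallmatrix}\bigr)$ and $c\equiv-2$ modulo~$7$. The rational branch points $\infty,-1,2,4$ yield $8$ rational $2$-torsion points on the jacobian, so $8$ divides $P(1)=50+c$. Hence $c=-2$ and $P=(T^2-4T+7)(T^2+4T+7)$. Thus $2+\sqrt{-3}$ is an ordinary eigenvalue of $A$ at~$7$. But $19$ splits in $\BQ(\sqrt{-3})$.
\end{Proof}

For the last two curves we do not have to determine a Frobenius polynomial: its trace and its general shape are enough.

\begin{Prop}\label{Last}
The jacobians of $X_{11}$ and $X_{17}$ do not have CM.
\end{Prop}

\begin{Proof}
We take $p=7$ for $X_{11}$ and $p=11$ for~$X_{17}$.

\medskip\noindent
\emph{Step 1: A quotient of genus $4$.} For $X_{11}$ we change coordinates. Let $\omega$ be a primitive cube root of unity. The maps $x\mapsto\omega x$ and $\gamma\colon x\mapsto\frac{x+2}{x-1}$ generate the group $A_4$ of the tetrahedron $\{\infty,1,\omega,\omega^2\}$. The involution $\delta\colon x\mapsto-2/x$ inverts the first map and commutes with the second, and so extends this group to~$S_4$. The branch locus consists of all $26$ points of $\Fix(S_4)$. These are the tetrahedron, its image under~$\delta$, and the multiples by powers of $\omega$ of the fixed points of $\delta$, $\gamma$, $\delta\gamma$, which are the zeros of $x^2+2$, $x^2-2x-2$, $x^2+4x-2$. Thus $X_{11}$ has the equation $y^2=h(x^3)/x^2$ with
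\begin{align*}
h(u)\ &=\ u(u-1)(u+8)(u^2+8)(u^2-20u-8)(u^2+88u-8)\\
&\equiv\ u(u^2-1)(u^2+1)(u^2+u-1)(u^2+4u-1)\pmod7.
\end{align*}
We use this model from now on. The equation of $X_{17}$ is already of the form $y^2=h(x^5)$, with
\[h(u)\ \equiv\ (u^2-2u-1)(u^2+5u-1)\cdot(u^2+1)(u^2+2u-1)(u^2+3u-1)\pmod{11}.\]
In both cases let $\bar X$ be the reduction modulo~$p$, and let $Y$ be the curve $z^2=h(u)$ of genus $4$ over~$\BF_p$. Via $(u,z)=(x^3,xy)$, respectively $(x^5,y)$, we have $Y=H\backslash\bar X$ for a subgroup $H<G$ of order~$3$, respectively~$5$. The values of $h$ are:
\[\begin{array}{|c||c|c|}
\hline
p & h(0),\ldots,h(p-1) & |Y(\BF_p)|\\
\hline\hline
7 & 0,0,5,6,5,3,0 & 4\\
11 & 1,1,8,8,2,8,2,8,2,2,1 & 8\\
\hline
\end{array}\]
So in both cases the Frobenius of $Y$ has trace~$4$.

\medskip\noindent
\emph{Step 2: The Frobenius polynomial of $Y$ is a square.} We first check that the action of $G$ on $\bar X$ is defined over~$\BF_p$. The group $\oG$ reduces into $\PGL_2(\BF_p)$. For $p=7$ this is clear from the generators, and for $p=11$ it holds because $\oG$ permutes $\infty$ and the zeros of $s_5\equiv x^{11}-x$. Galois conjugation therefore changes the elements of $G$ by a homomorphism $\oG\to\langle\sigma\rangle$. Any such homomorphism is trivial on $A_4$ and~$A_5$. For $p=7$ it is also trivial on the map $x\mapsto-1/x=\delta(2x)$ in $S_4\setminus A_4$, which has the rational lift $(x,y)\mapsto(-1/x,y/x^{13})$. So it is trivial.

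Consequently $G$ acts on each generalized eigenspace $V$ of Frobenius in the \'etale cohomology $H^1(\bar X_{\bar\BF_p},\bar\BQ_2)$, with $\sigma$ acting as~$-1$. Every involution in $\oG$ fixes a branch point. As point stabilizers in $G$ are cyclic, its lifts have square~$\sigma$. Every involution also lies in a Klein four-group, whose preimage in $G$ is thus a quaternion group. Hence each lift $\tau$ of an involution is conjugate to $\sigma\tau$ and has trace $0$ on~$V$.

Now let $j\in G$ lift $x\mapsto-1/x$. It normalizes~$H$, and all elements of $jH$ lift involutions. Averaging over $jH$ shows that $j$ has trace $0$ on~$V^H$. Since $j^2=-1$ there, $\dim V^H$ is even. The cohomology of $Y$ is the direct sum of the spaces~$V^H$. So its Frobenius polynomial is $P^2$ for a monic quartic $P\in\BZ[T]$, whose roots have sum~$2$.

\medskip\noindent
\emph{Step 3: No such $P$ is compatible with CM.} By the factorization of~$h$, the ten branch points of $Y$ form five Galois stable pairs. These generate a group of $16$ rational $2$-torsion points on $\Jac(Y)$. Hence $16$ divides $P(1)^2$, and $4$ divides~$P(1)$.

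The roots of $P$ have absolute value $\sqrt p$. If one of them is real, $P=(T^2-p)(T^2-2T+p)$. Otherwise
\[P\ =\ \bigl(T^2-(1+\sqrt d)T+p\bigr)\bigl(T^2-(1-\sqrt d)T+p\bigr)\]
for an integer $d\ge0$ with $1+\sqrt d\le2\sqrt p$. As $P(1)=p^2-d$, we have $d\equiv1$ modulo~$4$. Thus $d\le17$ if $p=7$, and $d\le29$ if $p=11$.

If $P$ has a real root, or if $d=1$ or~$9$, then one of $\pm1+\sqrt{1-p}$ is a root of $P$ and hence an ordinary eigenvalue of~$A$. But $5$ splits in $\BQ(\sqrt{-6})$ and $7$ splits in $\BQ(\sqrt{-10})$, contradicting Theorem~\ref{CritThm}~(a).

In the remaining cases put $a:=1-\sqrt d$. It divides $d-1$, which is prime to~$p$, so a root $\alpha$ of $T^2-aT+p$ is an ordinary eigenvalue of~$A$. The field $\BQ(\alpha)=\BQ(\sqrt d,\sqrt{a^2-4p}\,)$ is ramified at the following prime:
\[\begin{array}{|c||c|c|c|c|c|c|}
\hline
d & 5 & 13 & 17 & 21 & 25 & 29\\
\hline\hline
p=7 & 29 & 13 & 17 & - & - & -\\
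p=11 & 89 & 13 & 17 & 7 & 7 & 29\\
\hline
\end{array}\]
Indeed, for $d=5$ the norm of $a^2-4p$ is $(4p-6)^2-20$, which is $16\cdot29$, respectively $16\cdot89$. For $d=25$ we have $a^2-4p=-28$. In the other cases the prime ramifies already in $\BQ(\sqrt d)$. This contradicts Theorem~\ref{CritThm}~(b).
\end{Proof}

Theorem~\ref{Main} is the combination of Proposition~\ref{List}, Corollaries \ref{Yes} and~\ref{Toric}, and Propositions \ref{Ico}, \ref{Ten} and~\ref{Last}.

\end{document}
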